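\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\w}{\omega}
\newcommand{\cc}{\mathfrak c}
\newcommand{\K}{\mathcal K}
\newcommand{\F}{\mathcal F}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\PP}{\mathcal P}
\newcommand{\rest}{{\upharpoonright}}
\newcommand{\lex}{<_{\mathrm{lex}}}
\DeclareMathOperator{\pcf}{pcf}
\DeclareMathOperator{\cf}{cf}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Pytkeev pseudonetworks and $M$-diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A space $X$ has an {\em $M$-diagonal} if the complement of the diagonal in $X^2$ has a compact cover indexed monotonically by the compact subsets of $M$. Guerrero S\'anchez asked whether $w(X)\le w(M)$ whenever $M$ is metrizable and $X$ is a compact space with an $M$-diagonal. The answer is negative in ZFC. For $\kappa=(2^{\cc})^{+\w}$ the Stone space of the countable-cocountable algebra on $\kappa$ has weight $\kappa^\w>\kappa$ and has an $M$-diagonal for a metrizable space $M$ of weight $\kappa$. For metrizable spaces $M$ of weight $\w_1$ the affirmative answer is equivalent to the Continuum Hypothesis. We also study a version of Pytkeev networks at the diagonal. If such a network is countable, then a compact (or just $\w$-bounded) space is metrizable.
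\end{abstract}
\maketitle

A compact space with an $M$-diagonal is known to be metrizable if $M$ is separable and metrizable. Guerrero S\'anchez \cite[Problem 4.1]{GS} asked whether this extends to all weights (we follow the account of the problem in \cite[\S4.1]{FG}): {\em if $M$ is metrizable and a compact space $X$ has an $M$-diagonal, is $w(X)\le w(M)$?} Feng and Gartside \cite{FG} proved this inequality for strong $M$-diagonals. We show that in general it fails, without additional set-theoretic assumptions.

Our notion of a Pytkeev pseudonetwork is adapted from Banakh's paper \cite{Ba} on Pytkeev networks. There neighborhoods are replaced by sets that only have to catch infinitely many points of an accumulating set, and a family of such sets can be much smaller than any base. In Section~\ref{s1} we move this idea to the diagonal. Every $M$-diagonal produces a small family of this kind. Conversely, a suitable family produces an $M$-diagonal, provided there is a large metrizable space of small weight whose compact subsets are countable. In Section~\ref{s2} we construct such metrizable spaces, using the countable fan tightness of an ideal from pcf theory. The ZFC counterexample is given in Section~\ref{s3} (Theorem~\ref{main} and Corollary~\ref{c:zfc}). Section~\ref{s4} treats the first uncountable case $w(M)=\w_1$, which turns out to be equivalent to CH (Corollary~\ref{c:CH}).

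\section{Pytkeev pseudonetworks and their relation to $M$-diagonals}\label{s1}

All spaces are Hausdorff, and the weight $w(X)$ is by convention infinite. By $\K(M)$ we denote the family of compact subsets of $M$. For a space $X$ let $\Delta$ be the diagonal of $X^2$ and $Z_X=X^2\setminus\Delta$.

\begin{definition} Let $X$ be a topological space.
\begin{itemize}
\item A family $\PP$ of subsets of $X^2$ is a {\em Pytkeev pseudonetwork at the diagonal} if for every $z\in Z_X$ and every countable set $A\subset Z_X$ with $\bar A\cap\Delta\ne\emptyset$ there is $P\in\PP$ such that $z\notin P$ and $P\cap A$ is infinite.
\item A set $D\subset Z_X$ is {\em distant} if the closure in $X^2$ of each countable subset of $D$ misses $\Delta$.
\end{itemize}
\end{definition}

If $Z_X$ is covered by distant sets, then their complements form a Pytkeev pseudonetwork at the diagonal. The pseudonetworks in our examples are of this form.

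\begin{definition} A topological space $X$
\begin{itemize}
\item has an {\em $M$-diagonal} if $Z_X$ is the union of compact sets $F_K$, $K\in\K(M)$, such that $F_K\subset F_{K'}$ whenever $K\subset K'$;
\item has a {\em strong $M$-diagonal} if, in addition, each compact subset of $Z_X$ lies in some $F_K$;
\item is {\em $\w$-bounded} if each countable subset of $X$ has compact closure;
\item is {\em totally imperfect} if each compact subset of $X$ is countable.
\end{itemize}
\end{definition}

Let $X$ be compact and $\kappa$ be infinite. Then $w(X)\le\kappa$ if and only if $Z_X$ is a union of $\kappa$ compact sets, since in the latter case $\kappa$ continuous real functions separate the points of $X$. A metrizable space $M$ has at most $w(M)^\w$ compact subsets. So, if $X$ has an $M$-diagonal, then
\begin{equation}\label{eq}
w(X)\le w(M)^\w .
\end{equation}
For compact $X$ we also have the implications below, where the right vertical one is Proposition~\ref{p:net}.
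$$
\begin{array}{ccc}
w(X)\le\kappa&\Rightarrow&\mbox{$M$-diagonal, $M$ metrizable, $w(M)\le\kappa$}\\
\Downarrow&&\Downarrow\\
\mbox{$\kappa$ distant sets cover $Z_X$}&\Rightarrow&\mbox{Pytkeev pseudonetwork of size $\le\kappa$}
\end{array}
$$

\begin{remark}
Cascales, Orihuela and Tkachuk \cite{COT} asked whether a compact space with an $M$-diagonal is metrizable if $M$ is separable and metrizable. They proved this for countably tight spaces and for strong $M$-diagonals. The case of the irrationals was settled by Dow and Hart \cite{DH}, that of the rationals by Feng \cite{F}, and the general separable case by Guerrero S\'anchez \cite{GS} (see also \cite[\S2]{DF}). For non-separable $M$ the closest earlier result is \cite[Theorem 4.1]{FG}: a compact space with a strong $M$-diagonal has weight at most $w(M)$ if $M$ is metrizable. The counterexamples in \cite[Example 4.2]{FG} use a non-metrizable index space.
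\end{remark}

The next proof adapts the $k$-network argument of \cite[Theorem 2.2]{Ba}. A similar argument is applied to $\w^\w$-bases in \cite{Ba2}.

\begin{proposition}\label{p:net} If $M$ is metrizable and $X$ has an $M$-diagonal, then $X$ has a Pytkeev pseudonetwork at the diagonal of cardinality at most $w(M)$.
\end{proposition}

\begin{proof} Let $(F_K)_{K\in\K(M)}$ witness the $M$-diagonal. Take a base $\B$ of $M$, closed under finite unions, with $|\B|\le w(M)$. For $B\in\B$ put
$$P_B=X^2\setminus\textstyle\bigcup\{F_K:K\in\K(M),\ K\subset B\}.$$
Let $z\in Z_X$ and let $A\subset Z_X$ be countable with $\bar A\cap\Delta\neq\emptyset$. Choose $C\in\K(M)$ with $z\in F_C$, and a decreasing sequence of sets $B_n\in\B$ which contain $C$ and form a neighborhood base of $C$. Then $z\notin P_{B_n}$ for all $n$.

Suppose that every set $A\cap P_{B_n}$ is finite. Enumerate $A\setminus P_{B_0}$ injectively as $\{a_k\}_{k\in\w}$. The numbers $n_k=\max\{n\le k:a_k\notin P_{B_n}\}$ tend to infinity. Choose compact sets $K_k\subset B_{n_k}$ with $a_k\in F_{K_k}$. Each neighborhood of $C$ contains almost all $K_k$, so $K=C\cup\bigcup_kK_k$ is compact. But then $A\setminus F_K$ is finite and $\bar A$ misses $\Delta$, a contradiction.
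\end{proof}

Our examples rely on the following partial converse.

\begin{proposition}\label{p:conv} Let $X$ be an infinite compact space, $\kappa$ an infinite cardinal with the discrete topology, and $L$ a totally imperfect space. Suppose that $Z_X$ is covered by sets $D_{\alpha,t}$, where $\alpha<\kappa$ and $t\in L$, such that the closure of $\bigcup_{t\in C}D_{\alpha,t}$ misses $\Delta$ for every $\alpha<\kappa$ and every countable $C\subset L$. Then $X$ has a $(\kappa\times L)$-diagonal.

In particular, this holds if $|X|\le|L|$ and $Z_X$ is covered by $\kappa$ distant sets.
\end{proposition}

\begin{proof} For $K\in\K(\kappa\times L)$ let $F_K$ be the closure of $\bigcup_{(\alpha,t)\in K}D_{\alpha,t}$ in $X^2$. The projection of $K$ to $\kappa$ is finite and its projection to $L$ is countable, so the compact set $F_K$ misses $\Delta$. The family $(F_K)$ is monotone and covers $Z_X$.

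For the last statement, take a cover $(D_\alpha)_{\alpha<\kappa}$ of $Z_X$ by distant sets and an injection $e:Z_X\to L$, and put $D_{\alpha,t}=D_\alpha\cap e^{-1}(t)$.
\end{proof}

Banakh proved that a countable Pytkeev network and countable fan tightness together give a countable base \cite[\S1]{Ba}. At the diagonal of an $\w$-bounded space no tightness assumption is needed. Thus the pseudonetworks in our examples have to be uncountable.

\begin{theorem}\label{t:ctbl} An $\w$-bounded space $X$ with a countable Pytkeev pseudonetwork at the diagonal is compact and metrizable.
\end{theorem}

\begin{proof} Call a set {\em $\w$-closed} if it contains the closures of its countable subsets. Let $\vec N=(N_n)_{n\in\w}$ be a decreasing sequence of subsets of a space. A sequence of points {\em follows} $\vec N$ if it lies in $N_0$ and each $N_n$ contains almost all its terms. Let $T(\vec N)$ be the set of cluster points of the sequences following $\vec N$.

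The set $T(\vec N)$ is $\w$-closed. Indeed, given countably many sequences following $\vec N$, replace the $i$th one by a tail lying in $N_i$ and merge these tails into one sequence. This sequence follows $\vec N$. Its set of cluster points is closed and contains the cluster points of all the given sequences.

Let $\{P_i\}_{i\in\w}$ be the pseudonetwork. For $z\in Z_X$ put
$$N_n(z)=Z_X\setminus\textstyle\bigcup\{P_i:i<n,\ z\notin P_i\}\quad\mbox{and}\quad T_z=T\big((N_n(z))_{n\in\w}\big)\subset X^2.$$
Then $z\in N_n(z)$, and the family $\mathcal N=\{N_n(z):n\in\w,\ z\in Z_X\}$ is countable. The range of a sequence following $(N_n(z))_n$ has finite intersection with each $P_i\not\ni z$. Hence $T_z\cap\Delta=\emptyset$.

\begin{claim}\label{cl:comp} The space $X$ is compact.
\end{claim}

\begin{proof} Otherwise there is a maximal centered family $\F$ of $\w$-closed subsets of $X$ with $\bigcap\F=\emptyset$. Call a set {\em large} if it meets every member of $\F$. By maximality, $\F$ is closed under finite intersections and contains all large $\w$-closed sets. If $F,F_0,F_1,\ldots\in\F$, then a sequence of points $x_n\in F\cap F_0\cap\dots\cap F_n$ has a cluster point in $F\cap\bigcap_nF_n$. So $\F$ is closed under countable intersections, and the non-large sets form a proper $\sigma$-ideal containing the singletons.

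For $N\subset X^2$ let $N[x]=\{y:(x,y)\in N\}$. Call $N$ {\em thin} if the set $\{x:N[x]\mbox{ is large}\}$ is not large. The thin sets form a proper $\sigma$-ideal containing $\Delta$. Hence some $z\in Z_X$ belongs to no thin member of $\mathcal N$. The sets $S_n=\{x:N_n(z)[x]\mbox{ is large}\}$ are then large and decreasing. Put $S=T((S_n)_n)$. For $F\in\F$, any cluster point of a sequence of points $x_n\in S_n\cap F$ lies in $S\cap F$. Therefore $S\in\F$.

We check that $T_z[x]\in\F$ for each $x\in S$. Write $x=\lim_qx_k$, where $(x_k)$ follows $(S_n)$ and $q$ is a free ultrafilter on $\w$. The numbers $n_k=\max\{n\le k:x_k\in S_n\}$ tend to infinity. Given $F\in\F$, pick $y_k\in F\cap N_{n_k}(z)[x_k]$. By $\w$-boundedness the limit $y=\lim_qy_k$ exists. Then $y\in F$ and $(x,y)\in T_z$. So the $\w$-closed set $T_z[x]$ is large, as required.

Now choose points $a_n\in S\cap\bigcap_{i<n}T_z[a_i]$ recursively, and let $a$ be a cluster point of $(a_n)$. The pair $(a,a)$ lies in the closure of the countable set $\{(a_i,a_n):i<n\}\subset T_z$. This contradicts $T_z\cap\Delta=\emptyset$.
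\end{proof}

Each $\w$-closed subspace of $X$ satisfies the hypotheses of the theorem, so it is compact by Claim~\ref{cl:comp}. Thus $X$ is a countably tight compact space, and hence so is $X^2$ \cite[3.12.8]{En}. Therefore each $T_z$ is closed and has an open neighborhood $W$ with $\overline W\cap\Delta=\emptyset$. Some $N_n(z)$ lies in $W$, since otherwise points $z_n\in N_n(z)\setminus W$ would have a cluster point in $T_z\setminus W$. So $Z_X$ is the union of those sets $\overline N$, $N\in\mathcal N$, that miss $\Delta$. It is $\sigma$-compact, and $w(X)=\w$.
\end{proof}

\begin{remark} Proposition~\ref{p:net} and Theorem~\ref{t:ctbl} recover the known metrization theorem for separable $M$. The proof of Claim~\ref{cl:comp} was suggested by Chaber's proof \cite{Ch} that countably compact spaces with a $G_\delta$-diagonal are compact.
\end{remark}

\section{Detecting totally imperfect spaces among subspaces of ${}^\w\kappa$}\label{s2}

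By ${}^\w\kappa$ we denote the countable power of the discrete space $\kappa$. It is metrizable and has weight $\kappa$. To apply Proposition~\ref{p:conv} we need a cardinal $\kappa<\kappa^\w$ above $2^\cc$ and a totally imperfect subspace of ${}^\w\kappa$ of full cardinality $\kappa^\w$.

Ideals on a countable set are assumed to be proper and to contain all finite sets. For an ideal $J$ on $\w$ and $x,y\in{}^\w\kappa$ we write $x<_Jy$ if $\{n:x(n)\ge y(n)\}\in J$.

\begin{definition} An ideal $J$ is a {\em $P^+$-ideal} if for every decreasing sequence of sets $B_m\notin J$ there is a set $B\notin J$ such that $B\setminus B_m$ is finite for all $m$.
\end{definition}

This is the countable fan tightness of the space $\w\cup\{\infty\}$ in which the points of $\w$ are isolated and the neighborhoods of $\infty$ are the complements of the members of $J$.

\begin{theorem}\label{t:imp} Let $J$ be a $P^+$-ideal on $\w$. Every subspace $L\subset{}^\w\kappa$ which is well-ordered by $<_J$ is totally imperfect.
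\end{theorem}

\begin{proof} Let $r$ be the isomorphism of $(L,<_J)$ onto an ordinal. If $L$ is not totally imperfect, then it contains a non-empty compact set $K$ without isolated points. Choose such a set with the least possible value of $\delta=\sup\{r(x)+1:x\in K\}$.

For $m\in\w$ the set $T_m=\{x\rest m:x\in K\}$ is finite. For $s\in T_m$ put $K_s=\{x\in K:s\subset x\}$. By the minimality of $\delta$, we have $\sup\{r(x)+1:x\in K_s\}=\delta$. Since some two of the sets $K_s$ are disjoint, $\delta$ is a limit ordinal, and each $r(K_s)$ is cofinal in $\delta$. So for every $m$ we can choose points $d_s\in K_s$, $s\in T_m$, such that $d_s<_Jd_t$ whenever $s\lex t$ in the lexicographic order of $T_m$. The set
$$E_m=\{n\in\w: d_s(n)<d_t(n)\mbox{ for all $s\lex t$ in $T_m$}\}$$
has complement in $J$. Applying the $P^+$-property to the sets $E_0\cap\dots\cap E_m$, we get $B\notin J$ such that every $B\setminus E_m$ is finite.

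Choose numbers $m_0<m_1<\cdots$ so that for every $k$
\begin{itemize}
\item $B\setminus E_{m_k}\subset[0,m_{k+1})$, and
\item each $s\in T_{m_k}$ has at least two extensions in $T_{m_{k+1}}$.
\end{itemize}
For one of the three residue classes $R\subset\w$ modulo $3$ we have
$$B'=B\cap\bigcup_{k\in R}[m_{k+1},m_{k+2})\notin J.$$
Consider the set
$$K'=\{x\in K: x\rest m_{k+2}=d_{x\restriction m_k}\rest m_{k+2}\mbox{ for all }k\in R\}.$$
Starting with $k=\min R$ and $s\in T_{m_k}$, we may extend $s$ along $d_s$ up to length $m_{k+2}$, then extend the result in one of at least two ways to an element of $T_{m_{k+3}}$, and repeat. Since $K$ is closed, all resulting sequences belong to $K'$. Hence $K'$ is uncountable.

\begin{claim} If $x,y\in K'$ and $x\lex y$, then $x<_Jy$.
\end{claim}

\begin{proof} For all sufficiently large $k\in R$ the sequences $s=x\rest m_k$ and $t=y\rest m_k$ satisfy $s\lex t$. Each $n\in B\cap[m_{k+1},m_{k+2})$ belongs to $E_{m_k}$, so
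$$x(n)=d_s(n)<d_t(n)=y(n).$$
Thus $x(n)<y(n)$ for almost all $n\in B'$. Since $B'\notin J$, this excludes $y<_Jx$. As $L$ is linearly ordered by $<_J$, we get $x<_Jy$.
\end{proof}

It follows that $\lex$ well-orders $K'$. Let $x\in K'$ have an immediate successor $y$ in $K'$, and let $n$ be the first number with $x(n)\ne y(n)$. Then $x$ is the largest element of $K'\cap K_s$ for $s=x\rest(n+1)$. There are only countably many such $s$, so $K'$ is countable, a contradiction.
\end{proof}

The required ideal comes from Shelah's pcf theory \cite{Sh}. For a set $B$ of regular cardinals, $\pcf B$ is the set of cofinalities of the ultraproducts $\prod B/U$, where $U$ runs over the ultrafilters on $B$. For the rest of this section fix a cardinal $\mu=\mu^\w\ge2^\cc$ and put
$$A=\{\mu^{+n}:1\le n<\w\},\qquad\kappa=\sup A=\mu^{+\w}.$$
It is known that $|\pcf A|\le2^{|A|}=\cc$, so $2^{|\pcf A|}<\min A$. We use the following theorems of Shelah; see \cite[Chapter 24]{Je} or \cite{AM} for (P1)--(P4), and \cite[\S5]{BM} for (P5).
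\begin{itemize}
\item[(P1)] For $B,C\subset\pcf A$ we have $B\subset\pcf B=\pcf\pcf B$ and $\pcf(B\cup C)=\pcf B\cup\pcf C$. If $B$ is finite, then $\pcf B=B$. If $B\ne\emptyset$, then $\pcf B$ has a largest element.
\item[(P2)] (Transitive generators.) There are sets $G_\theta\subset\pcf A$, $\theta\in\pcf A$, such that $\max\pcf G_\theta=\theta$, and $\tau\in G_\theta$ implies $G_\tau\subset G_\theta$. Every $B\subset\pcf A$ is covered by finitely many sets $G_\theta$ with $\theta\in\pcf B$.
\item[(P3)] (Localization.) If $T\subset\pcf A$ and $\theta\in\pcf T$, then $\theta\in\pcf T_0$ for some countable $T_0\subset T$.
\item[(P4)] Let $\lambda=\max\pcf A$ and $J=\{B\subset A:\lambda\notin\pcf B\}$. Every subset of $\prod A$ of cardinality less than $\lambda$ has an upper bound with respect to $<_J$.
\item[(P5)] Since $A$ is an interval of regular cardinals and $(\min A)^{|A|}=\mu^+<\sup A$, we have $\lambda=|\prod A|=\kappa^\w$.
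\end{itemize}
As $\lambda>\kappa$, property (P1) shows that $J$ is an ideal on $A$.

\begin{proposition}\label{p:fan} The ideal $J$ from {\rm(P4)} is a $P^+$-ideal.
\end{proposition}

\begin{proof} Let $B_0\supset B_1\supset\cdots$ be subsets of $A$ that do not belong to $J$. Let $\I$ be the family of all $B\subset A$ such that every $B\setminus B_m$ is finite. Suppose that $\I\subset J$, and put
$$T=\{\theta>\kappa:\theta\in\pcf B\mbox{ for some }B\in\I\}.$$
For any sets $I_m\in\I$, $m\in\w$, the union $\bigcup_m(I_m\cap B_m)$ belongs to $\I$ and contains each $I_m$ up to a finite set. By (P1), a finite change of $B\subset A$ does not affect the part of $\pcf B$ above $\kappa$. So each countable $T_0\subset T$ is contained in $\pcf B$ for a single $B\in\I$. Then $\pcf T_0\subset\pcf B$, and hence $\lambda\notin\pcf T_0$. By (P3), $\lambda\notin\pcf T$.

By (P2), $T$ is contained in a finite union $G$ of sets $G_\theta$ with $\theta<\lambda$. Then $G\cap A\in J$, so every $B_m\setminus G$ is infinite. Choose distinct points $a_m\in B_m\setminus G$. The infinite set $B=\{a_m:m\in\w\}$ belongs to $\I$ and is covered by finitely many sets $G_\tau$ with $\tau\in\pcf B$. Each such $\tau$ is regular, so $\tau\neq\kappa$.

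If $\tau>\kappa$, then $\tau\in T\subset G$. By transitivity $G_\tau\subset G$, so $G_\tau$ misses $B$. If $\tau<\kappa$, then $G_\tau\cap A\subset A\cap(\tau+1)$ is finite. Thus $B$ is finite, a contradiction.
\end{proof}

\begin{corollary}\label{c:imp} If $\mu=\mu^\w\ge2^\cc$ and $\kappa=\mu^{+\w}$, then ${}^\w\kappa$ contains a totally imperfect subspace of cardinality $\kappa^\w$.
\end{corollary}

\begin{proof} Identify the index set $A$ with $\w$, so that $\prod A\subset{}^\w\kappa$. By (P4) and (P5), there is a $<_J$-increasing sequence of length $\kappa^\w$ in $\prod A$. Its range is totally imperfect by Proposition~\ref{p:fan} and Theorem~\ref{t:imp}.
\end{proof}

\begin{remark} Proposition~\ref{p:fan} is a pcf form of the theorem of Arhangel'skii and Bella \cite{AB} that regular countably compact spaces of countable tightness have countable fan tightness. The use of intervals in Theorem~\ref{t:imp} is borrowed from proofs that tree forcings preserve $P$-points, as in \cite{Mi}.
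\end{remark}

\section{$M$-diagonals in Stone spaces of countable-cocountable algebras}\label{s3}

For an uncountable cardinal $\kappa$ let $X_\kappa$ be the Stone space of the algebra of countable and cocountable subsets of $\kappa$. This algebra has $\kappa^\w$ elements, so $w(X_\kappa)=\kappa^\w$.

We shall use Fodor's theorem on set mappings \cite{Fo}. If $\tau$ is infinite and to each element $u$ of a set $D$ a set $\Phi(u)$ of cardinality at most $\tau$ is assigned, then $D$ is the union of $\tau^+$ sets $H$ such that $u'\notin\Phi(u)$ for all distinct $u,u'\in H$.

\begin{theorem}\label{main} Let $\kappa>2^\cc$ and $X=X_\kappa$. Then $Z_X$ is covered by $\kappa$ distant sets. If ${}^\w\kappa$ contains a totally imperfect subspace of cardinality $\kappa^\w$, then $X$ has an $M$-diagonal for a metrizable space $M$ of weight $\kappa$.
\end{theorem}

\begin{proof} The space $X$ is the one-point compactification $Y\cup\{\infty\}$ of the open subspace $Y\subset\beta\kappa$ formed by the ultrafilters that contain a countable set. Each countable subset of $Y$ lies in a compact open subset of $Y$ homeomorphic to $\beta\w$. In particular, the sets $Y\times\{\infty\}$ and $\{\infty\}\times Y$ are distant.

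Put $\tau=2^\cc$, so that $\tau^\w=\tau$ and $\tau^+\le\kappa$. We have $|Y|\le\kappa^\w\cdot\tau=\kappa^\w$. For each $u\in Y$ fix an open neighborhood $O_u\subset Y$ with $|O_u|\le\tau$. Recall that two sets are {\em separated} if neither of them meets the closure of the other.

\begin{claim}\label{cl:sep} If $U,V\subset Y$ are separated, then $U\times V$ is distant.
\end{claim}

\begin{proof} It suffices to consider countable $U$ and $V$. They lie in a compact open copy of $\beta\w$. Countable separated sets in a regular space have disjoint open neighborhoods, and disjoint open subsets of $\beta\w$ have disjoint closures. So $\overline U\times\overline V$ misses $\Delta$.
\end{proof}

\begin{claim}\label{cl:graph} Let $D\subset Y$ and let $f:D\to Y$ be any function without fixed points. Then the graph of $f$ is the union of $\tau^+$ distant sets.
\end{claim}

\begin{proof} By Fodor's theorem, $D$ is the union of $\tau^+$ sets $H$ such that $u'\notin O_u\cup O_{f(u)}$ for all distinct $u,u'\in H$. We show that the graph of $f\rest H$ is distant for each such $H$. The subspace $H$ is discrete. Moreover $f(H)\cap\overline H=\emptyset$, because for $u\in H$ the neighborhood $O_{f(u)}\setminus\{u\}$ of $f(u)$ misses $H$.

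Take distinct points $u_n\in H$, $n\in\w$, and put $v_n=f(u_n)$. The set $\{u_n\}_{n\in\w}$ is countable and discrete, so there are pairwise disjoint open sets $W_n\ni u_n$. Shrinking them, we may assume that $v_0,\dots,v_n\notin W_n$. Each $v_n$ belongs to at most one $W_m$, and then $m<n$. Hence we can recursively split $\w$ into two sets $I_0,I_1$ so that $n$ and $m$ lie in different parts whenever $v_n\in W_m$.

Fix $i\in\{0,1\}$. For $m\in I_i$ the neighborhood $W_m$ of $u_m$ misses $\{v_n:n\in I_i\}$, and no $v_n$ belongs to $\overline H$. So the sets $\{u_n:n\in I_i\}$ and $\{v_n:n\in I_i\}$ are separated. By Claim~\ref{cl:sep}, the closure of $\{(u_n,v_n):n\in\w\}$ misses $\Delta$.
\end{proof}

Fix an injection $e:Y\to{}^\w\kappa$ and a base $\B$ of ${}^\w\kappa$ of cardinality $\kappa$. For $u\in Y$ put $C_u=e^{-1}\big(\overline{e(O_u)}\big)$. Since ${}^\w\kappa$ is metrizable, $|C_u|\le\tau^\w=\tau$.

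The set $\{(u,v)\in Y^2:v\in C_u\setminus\{u\}\}$ is therefore a union of $\tau$ graphs of partial functions without fixed points. By Claim~\ref{cl:graph}, it is covered by $\tau^+$ distant sets. By symmetry, the same holds for $\{(u,v)\in Y^2:u\in C_v\setminus\{v\}\}$.

It remains to cover the pairs $(u,v)\in Y^2$ with $v\notin C_u$ and $u\notin C_v$. For $B,B'\in\B$ put
$$U(B,B')=\{y\in Y:e(y)\in B,\ e(O_y)\cap B'=\emptyset\}.$$
If $y\in U(B,B')$, then $O_y$ misses $U(B',B)$, and vice versa. So these two sets are separated, and $U(B,B')\times U(B',B)$ is distant by Claim~\ref{cl:sep}. If $v\notin C_u$ and $u\notin C_v$, choose $B,B'\in\B$ such that $e(u)\in B$, $e(v)\in B'$, and $B\cap e(O_v)=B'\cap e(O_u)=\emptyset$. Then $(u,v)\in U(B,B')\times U(B',B)$.

Altogether, $Z_X$ is covered by $\kappa$ distant sets. If $L\subset{}^\w\kappa$ is totally imperfect and $|L|=\kappa^\w$, then $|X|\le|L|$. By Proposition~\ref{p:conv}, $X$ has an $M$-diagonal for the metrizable space $M=\kappa\times L$ of weight $\kappa$.
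\end{proof}

Theorem~\ref{main} and Corollary~\ref{c:imp} answer the question of Guerrero S\'anchez.

\begin{corollary}\label{c:zfc} Let $\mu=\mu^\w\ge2^\cc$ (for instance, $\mu=2^\cc$) and $\kappa=\mu^{+\w}$. There is a metrizable space $M$ such that the compact space $X_\kappa$ has an $M$-diagonal and
$$w(M)=\kappa<\kappa^\w=w(X_\kappa).$$
\end{corollary}

\begin{remark} So the word ``strong'' cannot be removed from \cite[Theorem 4.1]{FG}, and the bound \eqref{eq} is attained at arbitrarily large cardinals $\kappa<\kappa^\w$. Since weight and network weight agree for compact spaces, the network weight of a Tychonoff space with an $M$-diagonal need not be bounded by $w(M)$ either.
\end{remark}

Under GCH we can decide the question for each cardinal.

\begin{corollary} Assume GCH. For an infinite cardinal $\kappa$ the following are equivalent:
\begin{enumerate}
\item every compact space with an $M$-diagonal, where $M$ is metrizable and $w(M)\le\kappa$, has weight at most $\kappa$;
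\item $\kappa=\w$ or $\cf\kappa>\w$.
\end{enumerate}
\end{corollary}

\begin{proof} For $\kappa=\w$ statement (1) follows from Proposition~\ref{p:net} and Theorem~\ref{t:ctbl}. If $\cf\kappa>\w$, then $\kappa^\w=\kappa$ and inequality \eqref{eq} applies.

Let $\cf\kappa=\w<\kappa$. Then $\kappa>\w_2=2^\cc$ and $\kappa^\w=\kappa^+$. Take an increasing sequence of regular cardinals $\kappa_n$ with supremum $\kappa$. Any $\kappa$ functions in $\prod_n\kappa_n$ are bounded modulo the ideal of finite sets, so this product contains an increasing sequence of length $\kappa^+$ modulo that ideal. The ideal of finite sets is a $P^+$-ideal. By Theorems~\ref{t:imp} and \ref{main}, the space $X_\kappa$ refutes statement (1).
\end{proof}

Our index spaces $M$ are built from totally imperfect sets, and the method does not answer the following question.

\begin{problem} Is there a ZFC example of a compact space $X$ with an $M$-diagonal such that $M$ is completely metrizable and $w(M)<w(X)$?
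\end{problem}

\section{$M$-diagonals for metrizable spaces $M$ of weight $\w_1$}\label{s4}

The example of Section~\ref{s3} has weight above $2^\cc$. To get one of weight $\w_2$ we use small compactifications in place of $\beta\w$. The starting point is a ZFC theorem of Juh\'asz, Nagy and Weiss \cite{JNW}: there is a locally compact, locally countable, $\w$-bounded space $S$ of cardinality $\w_2$ (a so-called {\em splendid} space). We fix such a space $S$. Its compact subsets are countable.

\begin{theorem}\label{t:w2} There are a locally compact space $Y$ of weight at most $\w_2$, a continuous surjection $\pi:Y\to S$, and a family of $\w_1$ pairs $(A_i,B_i)$ of subsets of $Y$ such that
\begin{enumerate}
\item the preimages under $\pi$ of compact sets are compact;
\item $\overline{A_i}\cap\overline{B_i}=\emptyset$ for every $i$;
\item the products $A_i\times B_i$ cover $Z_Y$.
\end{enumerate}
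\end{theorem}

\begin{proof} The space $S$ is scattered and zero-dimensional. Well-order it so that the Cantor--Bendixson rank is non-decreasing. Then each $s\in S$ has a countable compact open neighborhood $U_s\subset\{t:t\le s\}$.

Any $\w_1$ functions from $\w_1$ to $\w_1$ are eventually dominated by a single function. So we can fix functions $g_s:\w_1\to\w_1$, $s\in S$, any two of which agree only on a countable set. For $j,\eta<\w_1$ put
$$H_{j,\eta}=\{s\in S: g_s(j)=\eta\mbox{ and the map $t\mapsto g_t(j)$ is injective on $U_s$}\}.$$

The fibers $Y_s=\pi^{-1}(s)$ will be non-empty zero-dimensional compact spaces of weight at most $\w_1$. As soon as $Y_s$ is constructed, we list its clopen subsets as $C_{s,\xi}$, $\xi<\w_1$, with repetitions allowed. For $i=(j,\eta,\zeta,\xi)\in\w_1^4$ we put
$$A_i=\bigcup_{s\in H_{j,\eta}}C_{s,\xi},\qquad B_i=\Big(\bigcup_{s\in H_{j,\eta}\cup H_{j,\zeta}}Y_s\Big)\setminus A_i.$$
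The traces of $A_i$ and $B_i$ on a fiber are disjoint and compact, and they are determined when that fiber is constructed.

We add the fibers by recursion along $S$. Each space obtained is an open subspace of the later ones, and at limit stages we take the union. We keep $\pi$ continuous and ensure the following condition for each $s$:
\begin{itemize}
\item[$(*_s)$] $\pi^{-1}(U_s)$ is a zero-dimensional compact Hausdorff space of weight at most $\w_1$, and for every $i$ the traces of $A_i$ and $B_i$ on it have disjoint closures.
\end{itemize}

Suppose that the fibers $Y_t$, $t<s$, have been added, and put $W=\pi^{-1}(U_s\setminus\{s\})$. The set $U_s\setminus\{s\}$ is the union of the countably many compact open sets $U_t\cap U_s$, $t\in U_s\setminus\{s\}$. Making these sets disjoint, we represent $W$ as a countable topological sum of compact spaces, each of which is clopen in some $\pi^{-1}(U_t)$ with $t<s$. Apply $(*_t)$ in each summand. For every $i$ this gives a clopen set $E_i\subset W$ which contains $A_i\cap W$ and misses $B_i$.

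The sets $E_i$ and the compact open subsets of $W$ generate an algebra of at most $\w_1$ subsets of $W$. Let $\widetilde W$ be its Stone space with one extra isolated point added. It contains $W$ as an open subspace. Put $Y_s=\widetilde W\setminus W$ and $\pi(Y_s)=\{s\}$, and glue $\widetilde W$ to the space constructed so far along the common open set $W$.

The compact open subsets of $U_s\setminus\{s\}$ and their complements in $U_s$ form a base of $U_s$, and their preimages are clopen in $\widetilde W$. So $\pi$ remains continuous.

To verify $(*_s)$, let $i=(j,\eta,\zeta,\xi)$ and $H=H_{j,\eta}\cup H_{j,\zeta}$. If $s\notin H$, then the traces of $A_i$ and $B_i$ on $\widetilde W$ lie in $W$. The closure of $E_i$ is a clopen subset of $\widetilde W$ containing the first trace and missing the second. If $s\in H$, then $t\mapsto g_t(j)$ is injective on $U_s$, so $|H\cap U_s|\le2$. In this case the two traces are themselves disjoint compact sets. This completes the recursion.

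The resulting space $Y$ is Hausdorff, since $\pi$ separates points of different fibers and each fiber lies in an open Hausdorff subspace. Conditions $(*_s)$ give local compactness, the bound on the weight, and statements (1) and (2).

To prove (3), take distinct points $x\in Y_s$ and $y\in Y_{s'}$. Choose $j<\w_1$ such that $t\mapsto g_t(j)$ is injective on the countable set $U_s\cup U_{s'}$. Put $\eta=g_s(j)$ and $\zeta=g_{s'}(j)$, so that $s\in H_{j,\eta}$ and $s'\in H_{j,\zeta}$. Choose $\xi$ with $x\in C_{s,\xi}$ and $y\notin C_{s,\xi}$, and let $i=(j,\eta,\zeta,\xi)$. Then $x\in A_i$. Also $y\notin A_i$: for $s'=s$ this follows from the choice of $\xi$, and for $s'\ne s$ from $\zeta\ne\eta$. Hence $y\in B_i$.
\end{proof}

\begin{corollary}\label{c:CH} The following statements are equivalent:
\begin{enumerate}
\item the Continuum Hypothesis;
\item every compact space with an $M$-diagonal, where $M$ is metrizable and $w(M)\le\w_1$, has weight at most $\w_1$.
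\end{enumerate}
\end{corollary}

\begin{proof} Under CH we have $\w_1^\w=\w_1$, so the second statement follows from inequality \eqref{eq}.

Assume that $\cc\ge\w_2$. Let $X=Y\cup\{\infty\}$ be the one-point compactification of the space $Y$ from Theorem~\ref{t:w2}. Compact subsets of $Y$ have countable images in $S$, so $Y$ is not a union of $\w_1$ compact sets. Hence $w(X)=\w_2$.

List the sets $A_i\times B_i$, $Y\times\{\infty\}$ and $\{\infty\}\times Y$ as $D_\alpha$, $\alpha<\w_1$. They cover $Z_X$. Let $L$ be a subset of cardinality $\w_2$ of a Bernstein set of reals; it is totally imperfect. Enumerate $S^2$ as $\{(s_t,s'_t):t\in L\}$ and put
$$D_{\alpha,t}=D_\alpha\cap\big(\pi^{-1}(\{s_t,s'_t\})\cup\{\infty\}\big)^2.$$
These sets also cover $Z_X$.

Let $C\subset L$ be countable. Since $S$ is $\w$-bounded, the preimage $Q$ of the closure of $\{s_t,s'_t:t\in C\}$ is a compact subset of $Y$. For each $\alpha$ the union $\bigcup_{t\in C}D_{\alpha,t}$ lies in one of the compact sets
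$$(\overline{A_i}\cap Q)\times(\overline{B_i}\cap Q),\qquad Q\times\{\infty\},\qquad\{\infty\}\times Q,$$
all of which miss $\Delta$. By Proposition~\ref{p:conv}, $X$ has an $M$-diagonal for the metrizable space $M=\w_1\times L$ of weight $\w_1$, where $\w_1$ is discrete. So the second statement fails.
\end{proof}

\end{document}
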